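# A short proof of the Bally–Qin total variation estimate, with the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bally and Qin studied the replacement of the small jumps of a one-dimensional stochastic equation by Gaussian noise. Using a Malliavin calculus on Wiener–Poisson space, they bounded the error in total variation, and between the densities, by $C\eta^{1-\delta}$, where $\eta$ bounds the third moment of the small jumps. We give a short proof that uses only ordinary integration by parts in one real variable. It yields the optimal bound $C\eta$, with fewer derivatives of the coefficient and shorter waiting times. The printed statement of their theorem needs three corrections, and we show by counterexamples that each is necessary.

## 1. The result

### 1.1 Setting

Fix $T>0$, $x_0\in\mathbb R$ and a $\sigma$-finite measure $\nu$ on $[1,\infty)$. Let $N$ be a Poisson measure and $W$ an independent Gaussian white noise on $[0,T]\times[1,\infty)$, both with intensity $dr\,\nu(dz)$. For $M\ge1$ consider

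$$X_t=x_0+\int_0^t\!\!\int c(r,z,X_{r-})\,N(dr,dz),$$

$$X^M_t=x_0+\int_0^t\!\!\int_{z<M}c(r,z,X^M_{r-})\,N(dr,dz)+\int_0^t\!\!\int_{z\ge M}c(r,z,X^M_r)\,\big(W(dr,dz)+dr\,\nu(dz)\big).$$

These are the equations of Bally and Qin [4] after the substitution $z\mapsto1/z$, which they also make in order to state their hypotheses. Our $c$ is their $\widetilde c$, and $M=1/\varepsilon$. We assume the following for all $r,z,x$.

**(H1)** The function $c$ is continuous in $(r,z)$. There are an integer $q\ge2$ and a non-increasing $\bar c:[1,\infty)\to\mathbb R_+$ in $L^1(\nu)$ such that $|\partial_z^i\partial_x^jc|\le\bar c(z)$ for $0\le i,j\le q$.

**(H2)** $|\partial_xc/(1+\partial_xc)|\le\breve c(z)$ for some finite function $\breve c$.

**(H3)** $|c|^2\ge\underline c(z)$ and $|\partial_zc|^2\ge\underline c(z)$.

**(H4)** For some $\lambda>0$ and $0<\kappa\le1$, one of two *sector conditions* holds:

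- (a) $\nu(dz)\ge\lambda z^{\alpha_1-1}dz$ and $\underline c(z)=\kappa e^{-z^{\alpha_2}}$, where $\alpha_1>\alpha_2>0$. In this case put $t_*=0$.
- (b) $\nu(dz)\ge\lambda z^{-1}dz$ and $\underline c(z)=\kappa z^{-\alpha}$, where $\alpha>0$. In this case put $t_*=\alpha/\lambda$ and $\alpha_1=0$.

We do not need the further integrability conditions imposed in [4]. Write

$$\eta=\int_{z\ge M}\bar c(z)^3\,\nu(dz),\qquad \|p\|_{l,\infty}=\sum_{i\le l}\|p^{(i)}\|_\infty,\qquad d_{TV}(F,G)=\sup_{\|f\|_\infty\le1}|\mathbb Ef(F)-\mathbb Ef(G)|.$$

### 1.2 What was known

The approximation is due to Asmussen and Rosiński [1]. See Fournier [10] for strong errors, Bossy and Maurer [7] for weak errors with regular test functions, and Carpentier, Duval and Mariucci [8] for total variation bounds for Lévy processes.

For the equations above, the best result I know is [4, Theorem 2.2]. For $0<\delta<1$ it asserts:

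- $d_{TV}(X_t,X^M_t)\le C\eta^{1-\delta}$ if $q\ge\frac3\delta+1$ and $t>8(\frac3\delta-1)t_*$.
- $X_t$ and $X_t^M$ have $l$ times differentiable densities $p_t$ and $p_t^M$ if $t>8(3l+2)t_*$.
- $\|p_t-p^M_t\|_{l,\infty}\le C\eta^{1-\delta}$ if $q\ge\frac{3+l}\delta+1$ and $t>8\max\{\frac{3+l}\delta-1,\,3l+2\}\,t_*$.

That theorem must be read with three corrections. Section 3 shows that it is false without any one of them.

1. The printed sector condition has the *normalized* measure $\nu/\nu(I_k)$ on $I_k=[k,k+1)$ in place of $\nu$, with a constant $\varepsilon_*$ in place of $\lambda$. But the proof [4, §5.2, Step 3] gives the jumps in $I_k$ rate $1$ instead of $\nu(I_k)$, so the condition it really uses is (H4).
2. The constants are not uniform as $t\downarrow0$.
3. The order of differentiability of the densities is limited by $q$.

### 1.3 What is new

**Theorem 1.** *Assume (H1)–(H4). Let $l\ge0$ be an integer and $0<t_1\le T$. The following hold for all $M\ge1$ and $t\in[t_1,T]$, with $C$ independent of $M$, $t$ and $x_0$.*

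1. *If $q\ge4$ and $t_1>3t_*$, then $d_{TV}(X_t,X_t^M)\le C\eta$.*
2. *If $q\ge l+3$ and $t_1>(l+2)t_*$, then $X_t$ and $X^M_t$ have densities of class $C^l$, with $\|p_t\|_{l,\infty}+\|p^M_t\|_{l,\infty}\le C$.*
3. *If $q\ge l+5$ and $t_1>(l+4)t_*$, then $\|p_t-p_t^M\|_{l,\infty}\le C\eta$.*

This contains both cases of the corrected Bally–Qin theorem. Indeed, $q\ge\frac{3+l}\delta+1$ forces $q\ge l+5$. Our waiting times are shorter because $8(\frac3\delta-1)>3$ and $8(3l+2)>l+4$. Finally $\eta\le C\eta^{1-\delta}$, since $\eta$ is bounded. In case (a), the densities are $C^\infty$ when (H1) holds for every $q$.

The printed sector condition implies (H4) with $\lambda=\varepsilon_*\inf_k\nu(I_k)$ when this number is positive. So correction 1 is unnecessary in case (a) if $\inf_k\nu(I_k)>0$, and in case (b), with the printed waiting times, if $\inf_k\nu(I_k)>1/4$. For the truncated stable example of [4, §2.4] with index $0<\rho<1$, condition (H4)(a) holds and the rate improves from $\varepsilon^{3-\rho-\delta}$ to $\varepsilon^{3-\rho}$.

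The only earlier proof I know is that of [4]. It has four main parts:

- the construction of closed Malliavin derivative and Ornstein–Uhlenbeck operators for the two noises;
- bounds on the associated Sobolev norms, through an Euler scheme;
- inverse moments of the Malliavin covariance, through Laplace transforms;
- a regularization theorem imported from [3], which causes the loss $\delta$.

Our proof uses none of these. We write the error as an integral, of total weight $t\eta/6$, of third derivatives along a hybrid process. The endpoint of that process is a strictly monotone function of one real variable. This variable is the mark of one jump or, if no suitable jump occurs, the size of one shift of $W$. Integrating by parts in it removes every derivative from the test function.

The ingredients have precedents. Smoothing by one well-chosen jump is Fournier's idea [9]. Integration by parts through shifts of the noise goes back to Bismut [6]. Using smoothing inside an error expansion is familiar from Bally and Talay [5]; see also [2]. The comparison of generators and the extraction of a smooth part of $\nu$ also appear in [4]. No result of these papers is used below.

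## 2. Proof of Theorem 1

Constants $C$ depend only on $q$, $T$, $t_1$, $\bar c(1)$, $\int\bar c\,d\nu$, the constants in (H4), and the number $c_0$ in (3) below. We write $\|\cdot\|_p$ for the $L^p(\mathbb P)$ norm.

### 2.1 Standard facts

For $s\in[0,t]$ put $R=[0,s]\times[M,\infty)$. All our equations are driven by a noise of the form

$$\Xi=\mathbf 1_{R^c}\,N'+\mathbf 1_R\,\big(W+dr\,\nu(dz)\big).$$

Here $N'$ is a Poisson measure independent of $W$, whose intensity is piecewise constant in time and at most $dr\,\nu(dz)$. Besides the formulas of Itô and Cameron–Martin, we use three textbook facts; see [11], [12, Ch. 4] and [13, Chs. 2–4]. None involves any non-degeneracy.

**(S1)** (Burkholder–Kunita inequality.) If $p\ge2$ and $\phi$ is predictable with $|\phi(r,z)|\le\bar c(z)V_r$, then for $t\le T$,
$$\mathbb E\Big|\int_0^t\!\!\int\phi\,d\Xi\Big|^p\le C_p\int_0^t\mathbb EV_r^p\,dr.$$

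**(S2)** (Smooth dependence.) Consider an equation driven by $\Xi$ and $dr$. Suppose its coefficients are smooth in the state and in some parameters, and that each such derivative, including order zero, is $O(\bar c(z))$ for the $\Xi$ term and bounded for the $dr$ term. Then the solution exists and is unique, pathwise and in law. It has a version that is smooth in the initial point and the parameters. Its derivatives solve the formally differentiated equations and have locally bounded moments of all orders. By composition, finitely many smooth jumps at deterministic times may be inserted.

**(S3)** (Backward equation.) If $c$ is smooth in this sense and continuous in time, and $g\in C_c^\infty$, then $g_s(y)=\mathbb E[g(X_t)\mid X_s=y]$ has bounded $y$-derivatives of all orders. It is a classical solution of $\partial_sg_s+L_sg_s=0$, where $L_s$ is the generator of $X$.

### 2.2 Two reductions

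**Test functions.** Call an integer $m\ge0$ *admissible* if $m+1\le q$ and $mt_*<t_1$. It suffices to prove, for $f\in C_c^\infty(\mathbb R)$,

$$|\mathbb Ef^{(n)}(X_t)|+|\mathbb Ef^{(n)}(X_t^M)|\le C\|f\|_\infty\qquad\text{if $n$ is admissible},\tag{1}$$

$$|\mathbb Ef^{(n)}(X_t)-\mathbb Ef^{(n)}(X_t^M)|\le C\eta\|f\|_\infty\qquad\text{if $n+3$ is admissible}.\tag{2}$$

Part 1 is (2) with $n=0$. For the other parts, suppose a signed measure on $\mathbb R$ and its distributional derivatives up to order $l+2$ are finite measures. Then it has a density $p\in W^{l+1,1}\subset C^l$, and $\|p^{(i)}\|_\infty\le\int|p^{(i+1)}|$ for $i\le l$. So (1) for $n\le l+2$ gives part 2, and (2) for $n\le l+1$ gives part 3.

**The coefficient.** By (H1), $c$ is jointly continuous. So is $\partial_zc$, as a uniform limit of difference quotients. By (H3), each of them has constant sign.

The function $z\mapsto\inf_{r,x}|1+\partial_xc|$ is Lipschitz by (H1), and is at least $1/(1+\breve c(z))>0$ by (H2). Also $\partial_xc\to0$ uniformly as $z\to\infty$, because $\bar c$ is monotone and integrable for the infinite measure $\nu$. Hence there is $c_0\in(0,1]$ with

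$$1+\partial_xc\ge c_0.\tag{3}$$

Now average $c(r,z+a,x+b)$ against a smooth probability density supported in $(a,b)\in(0,\epsilon)^2$, where $\epsilon\le1$. This preserves (H1), (3) and the signs. It preserves (H3) with $\underline c(2z)$ in place of $\underline c(z)$. It changes $c$ by at most $2\epsilon\bar c(z)$, so by (S1) and Gronwall's lemma the solutions converge in $L^2$ as $\epsilon\to0$. Thus (1) and (2) pass to the limit.

We may therefore assume that $c$ is smooth in $(z,x)$, with every derivative $O(\bar c(z))$, and that

$$|c|,\ |\partial_zc|\ \ge\ \gamma_k:=\underline c(2^{k+3})^{1/2}\qquad\text{for } z\le2^{k+2},\ k\ge0.\tag{4}$$

### 2.3 The hybrid process

Fix $s\in[0,t]$, $\zeta\ge M$ and $0\le v\le\bar c(\zeta)$. Put $e(y)=c(s,\zeta,y)/\bar c(\zeta)$, so that $e$ and its first $q$ derivatives are bounded by $1$. With $N'=N$, let $Y$ solve

$$dY_r=\int c(r,z,Y_{r-})\,\Xi(dr,dz)+v\,e(Y_{r-})\,\delta_s(dr),\qquad Y_{0-}=x_0.\tag{5}$$

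Thus $Y$ follows $X^M$ before time $s$, makes one extra jump at $s$, and then follows the equation of $X$.

**Proposition 2.** *Let $j\in\{0,3\}$ and let $m=n+j$ be admissible. Then, uniformly in $M,s,\zeta,v$ and $t\in[t_1,T]$,*
$$\big|\mathbb E\,\partial_v^j[f^{(n)}(Y_t)]\big|\le C\|f\|_\infty .$$

Taking $j=0$, $v=0$ and $s\in\{0,t\}$ gives (1).

To deduce (2), let $L^M_s$ be the generator of $X^M$. By Taylor's formula, with $c=c(s,\zeta,y)$,

$$\begin{aligned}(L_s-L^M_s)\phi(y)&=\int_{\zeta\ge M}\Big[\phi(y+c)-\phi(y)-c\,\phi'(y)-\tfrac12c^2\phi''(y)\Big]\nu(d\zeta)\\&=\int_{\zeta\ge M}\int_0^{\bar c(\zeta)}\frac{(\bar c(\zeta)-v)^2}2\,\partial_v^3\big[\phi(y+ve(y))\big]\,dv\,\nu(d\zeta).\end{aligned}$$

Take $g=f^{(n)}$ in (S3) and apply Itô's formula to $g_s(X^M_s)$. The Markov property gives $\mathbb Eg_s(X_s^M+ve(X_s^M))=\mathbb Eg(Y_t)$. Hence

$$\begin{aligned}\mathbb Eg(X_t)-\mathbb Eg(X_t^M)&=\int_0^t\mathbb E\big[(L_s-L_s^M)g_s(X^M_s)\big]\,ds\\&=\int_0^t\!\int_{\zeta\ge M}\int_0^{\bar c(\zeta)}\frac{(\bar c(\zeta)-v)^2}2\;\mathbb E\,\partial_v^3[g(Y_t)]\;dv\,\nu(d\zeta)\,ds.\end{aligned}$$

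The weight in this integral has total mass $t\eta/6$, so Proposition 2 with $j=3$ gives (2). It remains to prove the proposition.

### 2.4 Integration by parts in one variable

Since $m$ is admissible, we can fix $t_0\in(0,t_1)$ and $\theta\in(0,\log2)$ with

$$(t_1-t_0)\,\theta>m\,t_*\log2.\tag{6}$$

Let $B_k=(2^k,2^{k+1})$ for $k\ge0$. Then $\nu(B_k)\ge\lambda\log2$, and $\nu(B_k)<\infty$ because $\bar c$ is bounded below on $B_k$.

Let $Y^u$ solve (5), for any $N'$ as in §2.1, with an additional term $\beta(r,u,Y^u_{r-})\,A(dr)$ on the right. The parameter $u$ ranges over an interval $I$, and the term has one of two types.

- **Jump type:** $I=B_k$, $A=\delta_\tau$ with $\tau\in(0,t]\setminus\{s\}$, and $\beta(r,u,x)=c(r,u,x)$.
- **Drift type:** $I=(1,2)$, $A$ is the uniform probability on $[0,t_0]$, and
$$\beta(r,u,x)=\frac u{\nu(B_{k+1})}\int_{B_{k+1}}c(r,z,x)\,\nu(dz).$$

In both types, the $(u,x)$-derivatives of $\beta$ up to order $q$ are bounded by $C$. Also $\partial_u\beta$ has constant sign, and $|\partial_u\beta|\ge\gamma_k$ by (4).

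**Lemma 3.** *For either type, and any random smooth function $\rho$ with compact support in $I$,*
$$\Big|\int_I\mathbb E\big[\rho(u)\,\partial_v^j[f^{(n)}(Y^u_t)]\big]\,du\Big|\le C\gamma_k^{-2m}\|f\|_\infty\sum_{a=0}^m\int_I\|\rho^{(a)}(u)\|_2\,du.$$

*Proof.* Write $F=Y^u_t$, and denote its partial derivatives by subscripts.

*Upper bounds.* A derivative $Z$ of $Y^u$ in $(x_0,u,v)$, of total order $d$ with $1\le d\le q$, solves a linear equation

$$dZ_r=Z_{r-}\,dS_r+d\Gamma_r,\qquad dS_r=\int\partial_xc\;\Xi(dr,dz)+v\,e'\,\delta_s(dr)+\partial_x\beta\,A(dr),$$

with coefficients evaluated at $Y^u_{r-}$. The term $\Gamma$ is a sum of integrals against $\Xi$, $\delta_s$ and $A$. Its integrands are polynomials in the derivatives of $Y^u$ of orders $1,\dots,d-1$, with coefficients bounded by $C\bar c(z)$, $C$ and $C$ respectively.

Apply (S1) and Gronwall's lemma between the deterministic jump times, of which there are at most two. Induction on $d$ gives

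$$\sup_{r\le t}\|Z_r\|_p\le C_p\qquad\text{for all }p<\infty.\tag{7}$$

*Lower bound.* The process $J=\partial_{x_0}Y^u$ solves $dJ_r=J_{r-}dS_r$ with $J_{0-}=1$. By (3), every jump of $S$ satisfies $1+\Delta S\ge c_0$. At time $s$ this holds because $1+ve'$ is a convex combination of $1$ and $1+\partial_xc$. Hence $J>0$.

By Itô's formula, $1/J$ solves a linear equation of the same form. Each jump $\Delta S$ is replaced by $-\Delta S/(1+\Delta S)$. The continuous part of $S$ changes sign and gains the bounded drift $\int\mathbf 1_R(\partial_xc)^2\nu(dz)\,dr$. So (S1) and Gronwall's lemma also give $\|1/J_t\|_p\le C_p$.

For $Z=\partial_uY^u$ we have $d\Gamma_r=\partial_u\beta\,A(dr)$. Variation of constants gives

$$F_u=J_t\int J_r^{-1}\,\partial_u\beta(r,u,Y^u_{r-})\,A(dr).$$

The integrand has constant sign and $A$ is a probability measure. By Jensen's inequality, $|F_u|^{-1}\le\gamma_k^{-1}J_t^{-1}\int J_r\,A(dr)$. Therefore

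$$\|1/F_u\|_p\le C_p\gamma_k^{-1}.\tag{8}$$

In particular $\int_I|F_u|^{-1}du<\infty$ almost surely. The reciprocal of a $C^1$ function is not integrable near a zero, so almost surely $F_u$ has no zero in $I$.

*Integration by parts.* By the chain rule,

$$\partial_v^3[f^{(n)}(F)]=f^{(n+3)}(F)F_v^3+3f^{(n+2)}(F)F_vF_{vv}+f^{(n+1)}(F)F_{vvv}.$$

So for $j\in\{0,3\}$ we have at most three terms $f^{(i)}(F)\,Q$, where $i\le m$ and $Q$ is a polynomial in the derivatives of $F$ of orders $1,\dots,m+1-i$. Put $Dw=-\partial_u(w/F_u)$. For almost every outcome, $i$ integrations by parts give

$$\int_If^{(i)}(F)\,\rho\,Q\,du=\int_If(F)\,D^i(\rho Q)\,du.$$

Each application of $D$ raises the power of $1/F_u$ by at most two, and the highest order of derivative by at most one. Hence

$$D^i(\rho Q)=F_u^{-2i}\sum_{a\le i}\rho^{(a)}Q_a,$$

where the $Q_a$ are universal polynomials in the derivatives of $F$ of orders $1,\dots,m+1$. Since $m+1\le q$ and $\gamma_k\le1$, the lemma follows from (7), (8) and Hölder's inequality. ∎

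### 2.5 Proof of Proposition 2

Since $\theta<\log2=\int_1^2du/u$, there is a smooth probability density $\psi$, compactly supported in $(1,2)$, with $\theta\psi(u)\le1/u$. Put

$$\psi_k(z)=2^{-k}\psi(2^{-k}z),\qquad\lambda_k=\lambda\theta\,2^{k\alpha_1}.$$

Then $\psi_k$ is a probability density on $B_k$, and (H4) gives $\nu(dz)\ge\sum_k\lambda_k\psi_k(z)\,dz$. We may therefore realize $N$ as a sum of independent Poisson measures,

$$N=N_{\rm rest}+\sum_{k\ge0}N_k,\qquad N_k\text{ having intensity }\mathbf 1_{(t_0,t]}(r)\,dr\;\lambda_k\psi_k(z)\,dz.$$

Let $K$ be the least $k$ for which $N_k$ has an atom. Then

$$\mathbb P(K\ge k)=\exp\Big(-(t-t_0)\sum_{i<k}\lambda_i\Big),$$

so $K<\infty$ almost surely. Moreover,

$$\sum_{k\ge0}\mathbb P(K\ge k)\,\gamma_k^{-2m}\le C.\tag{9}$$

Indeed, in case (a) the term of index $k\ge1$ is at most
$$C\exp\big(-(t_1-t_0)\lambda\theta\,2^{(k-1)\alpha_1}+m\,2^{(k+3)\alpha_2}\big),$$
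and $\alpha_1>\alpha_2$. In case (b) it is at most $C\exp\big(-k[(t_1-t_0)\lambda\theta-m\alpha\log2]\big)$, and the bracket is positive by (6).

Set $k_*=\infty$ if $s\le t_0$, and $k_*=\lfloor\log_2M\rfloor$ if $s>t_0$. Write

$$H=\partial_v^j[f^{(n)}(Y_t)],\qquad H^u=\partial_v^j[f^{(n)}(Y^u_t)].$$

We split $\mathbb EH$ according to $K$. Conditioning on functions of $N$ does not affect the white noise, and integrals against $N$ are pathwise sums, so (5) remains valid under each conditioning below.

**The event $K=k<k_*$: use one jump.** Let $(\tau,U)$ be the first atom of $N_k$. It lies outside $R$, because either $\tau>t_0\ge s$ or $U<2^{k+1}\le M$. Also $\tau\ne s$ almost surely.

Condition on $K=k$ and on $\tau$. Then $U$, $W$ and $N'=N-\delta_{(\tau,U)}$ are independent, and $U$ has density $\psi_k$. The measure $N'$ is Poisson. Its intensity is that of $N$, minus those of $N_0,\dots,N_{k-1}$ and that of $N_k$ up to time $\tau$.

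So, given also $U=u$, the process $Y$ is a process $Y^u$ of jump type. Apply Lemma 3 with $\rho=\psi_k$. Since $\int|\psi_k^{(a)}|\le\int|\psi^{(a)}|$,

$$\big|\mathbb E[H\mid K=k,\tau]\big|=\Big|\int\psi_k(u)\,\mathbb E[H^u]\,du\Big|\le C\gamma_k^{-2m}\|f\|_\infty.$$

**The event $K\ge k_*$, when $k_*<\infty$: use one Gaussian direction.** Put $k=k_*$. Conditionally on $K\ge k$, the measure $N$ is the Poisson measure $N'=N_{\rm rest}+\sum_{i\ge k}N_i$.

Here $s>t_0$ and $M<2^{k+1}$, so $[0,t_0]\times B_{k+1}\subset R$. Let

$$h=\frac{\mathbf 1_{[0,t_0]\times B_{k+1}}}{t_0\,\nu(B_{k+1})}.$$

The centered Gaussian variable $W(h)$ has variance $\sigma^2=1/(t_0\nu(B_{k+1}))\le C$.

Replacing $W$ by $W+uh\,dr\,\nu(dz)$ in (5) adds exactly the term of drift type. The Cameron–Martin formula therefore gives, for each $u\in(1,2)$,

$$\mathbb E[H\mid K\ge k]=\mathbb E\big[e^{-uW(h)-u^2\sigma^2/2}\,H^u\big].$$

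Multiply by $\psi(u)$ and integrate in $u$. Apply Lemma 3 with $\rho(u)=\psi(u)e^{-uW(h)-u^2\sigma^2/2}$. Since $\sigma^2\le C$, we have $\|\rho^{(a)}(u)\|_2\le C$ for $a\le m$. Hence

$$\big|\mathbb E[H\mid K\ge k_*]\big|\le C\gamma_{k_*}^{-2m}\|f\|_\infty.$$

Summing over these events and using (9),

$$|\mathbb EH|\le C\|f\|_\infty\sum_{k\ge0}\mathbb P(K\ge k)\,\gamma_k^{-2m}\le C\|f\|_\infty.$$

This proves Proposition 2, and with it Theorem 1. ∎

## 3. Optimality, and the need for the three corrections

This section is not used in the proof. Take $x_0=0$ and $c=az^{-2}$, where $a$ is a large constant, and let $\bar c$ be a constant multiple of $c$.

**The rate $\eta$ is optimal.** Let $\nu(dz)=dz$. Both sector conditions hold, in the printed form and in the form (H4). We have $\mathbb Ee^{iX_t}\ne0$ and

$$\mathbb Ee^{iX^M_t}=\mathbb Ee^{iX_t}\,\exp\Big(-t\int_M^\infty\big(e^{ic}-1-ic+\tfrac12c^2\big)\,dz\Big).$$

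As $M\to\infty$, the integral is asymptotic to $-\frac i6\int_M^\infty c^3\,dz$. Hence $\liminf_{M\to\infty}d_{TV}(X_t,X_t^M)/\eta>0$ for every $t>0$.

**A lower bound.** For general $\nu$, put $b_j=\int_{z\ge M}c^j\,d\nu$. We always have $X_t\ge0$. If $N$ has no atom in $[0,t]\times[1,M)$, then $X_t^M$ is Gaussian with mean $tb_1$ and variance $tb_2$. With $G$ a standard normal variable, it follows that

$$d_{TV}(X_t,X^M_t)\ge\mathbb P(X_t^M<0)\ge e^{-t\nu([1,M))}\;\mathbb P\big(G>b_1\sqrt{t/b_2}\big).\tag{10}$$

**Correction 1.** Let $\nu(dz)=\lambda\,dz/z$. For every $\lambda>0$ we have $\nu(dz)/\nu(I_k)\ge\frac12dz$ on $I_k$. So all the printed hypotheses of [4] hold with $\varepsilon_*=\frac12$. In their notation, take $(\alpha_1,\alpha_0,\alpha_2)=(1,\frac34,\frac12)$ in case (a), and $\alpha=6$ in case (b).

Here $\eta$ is a constant times $M^{-6}$, while (10) gives

$$d_{TV}(X_t,X_t^M)\ge M^{-\lambda t}\,\mathbb P(G>\sqrt{\lambda t}).$$

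The bound $C\eta^{1-\delta}$ therefore fails whenever $\lambda t<6(1-\delta)$. For any given $t$ this happens when $\lambda$ is small, so the normalized condition is insufficient in both cases.

The example also shows that a waiting time of order $t_*$ is necessary under (H4)(b). The bound $C\eta$ holds for $t>3t_*=18/\lambda$ and fails for $t<t_*=6/\lambda$.

**Correction 2.** Let $\nu(dz)=dz$. For each fixed $M$, the right side of (10) tends to $\frac12$ as $t\downarrow0$. Since $\eta\to0$ as $M\to\infty$, no bound $C\eta^{1-\delta}$ holds uniformly in $t\in(0,T]$.

**Correction 3.** Keep $\nu(dz)=dz$, fix $t>0$ and $q$, and let $Z_t=\int_0^t\!\int az^{-2}N(dr,dz)$. By Theorem 1, $Z_t$ has a $C^\infty$ density. Choose a point $y_0$ where this density is positive.

Let $\varphi\in C^{2q+1}$ equal the identity outside a compact set, satisfy $\frac12\le\varphi'\le2$, and fail to be $C^{2q+2}$ in every neighborhood of $y_0$. The coefficient

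$$c(z,x)=\varphi\big(\varphi^{-1}(x)+az^{-2}\big)-x=\int_0^{a/z^2}\varphi'\big(\varphi^{-1}(x)+w\big)\,dw$$

satisfies all the hypotheses with this $q$. Starting from $x_0=\varphi(0)$, the solution is $X_t=\varphi(Z_t)$.

The distribution function of $X_t$ is that of $Z_t$ composed with $\varphi^{-1}$, and the distribution function of $Z_t$ is a smooth diffeomorphism near $y_0$. Hence the density of $X_t$ is not of class $C^{2q+1}$.
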